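\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,bm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\Bad}{Bad}
\def\dens{\widetilde{\occ}}
\def\eps{\varepsilon}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\SSS{\mathcal S}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\TT{\bm T}
\def\Si{\bm\sigma}
\def\La{\bm\Lambda}
\def\ee{\mathbf e}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\def\sC{\mathsf C}

\title[Universal limits of all pattern counts]{Universal limits of all pattern counts\\ in substitution-closed permutation classes}
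\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot proved that, in the standard case, uniform permutations in a substitution-closed class converge to a biased Brownian separable permuton. This gives a limit law for the number of occurrences of each separable pattern. They left open the problem of finding one for the other patterns.

We solve this problem for all patterns at once. The number of occurrences of any pattern $\pi$ of the class, divided by $n^{a(\pi)}(\log n)^{b(\pi)}$, converges to a positive limit, jointly in $\pi$ and with the permuton. The exponents are explicit and do not depend on the class. For simple patterns, the limits are independent L\'evy variables, independent of the permuton.

The proof locates the few nodes of the substitution tree that carry almost all occurrences. They converge to the branch points of a Brownian excursion, together with two families of Poisson processes.
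\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many times a fixed pattern occurs in a large uniform permutation of a substitution-closed class. We begin with some terminology and with the theorem that we strengthen.

\subsection{Substitution-closed classes and their limit}

We write $\occ(\pi,\sigma)$ for the number of occurrences of the pattern $\pi$ in $\sigma$, and $\dens(\pi,\sigma)=\occ(\pi,\sigma)/\binom{|\sigma|}{|\pi|}$ for its density. The permuton associated with $\sigma$ is denoted by $\mu_\sigma$. A \emph{block} of $\pi$ is a nonempty set of entries with consecutive positions and consecutive values; we use the same word for the pattern that these entries form. A permutation of size at least $4$ is \emph{simple} if its proper blocks are single entries.

Inflating the entries of $\eta$ to blocks $\pi_1,\dots,\pi_d$ gives the \emph{substitution} $\eta[\pi_1,\dots,\pi_d]$. When $d\ge2$, we call this expression a \emph{decomposition} with \emph{skeleton} $\eta$. Permutations of the form $\pi_1\oplus\pi_2=12[\pi_1,\pi_2]$ or $\pi_1\ominus\pi_2=21[\pi_1,\pi_2]$ are \emph{decomposable}, and all others are \emph{indecomposable}. An indecomposable permutation other than $1$ has a unique decomposition $\theta[\pi_1,\dots,\pi_d]$ with $\theta$ simple, and each of its proper blocks lies in one of the $\pi_i$ \cite{AA}.

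For a set $\SSS$ of simple permutations, let $\langle\SSS\rangle$ be the smallest set that contains $1$ and is stable under $\oplus$, $\ominus$ and substitution into elements of $\SSS$. Every substitution-closed class containing $12$ and $21$ has this form. The elements of $\langle\emptyset\rangle$ are the \emph{separable} permutations. From now on $\SSS$ is nonempty, $\Si_n$ is a uniform element of size $n$ of $\langle\SSS\rangle$, and
\[
S(z)=\sum_{\theta\in\SSS}z^{|\theta|},\qquad
\Occ_\eta(z)=\sum_{\theta\in\SSS}\occ(\eta,\theta)\,z^{|\theta|-|\eta|}.
\]
Let $R_S$ be the radius of convergence of $S$. Our standing hypothesis is:
\begin{equation}\label{H}
\text{there is }\kappa\in(0,R_S]\text{ with }\quad S'(\kappa)=\frac2{(1+\kappa)^2}-1\quad\text{and}\quad S''(\kappa)<\infty.\tag{H}
\end{equation}
The \emph{standard case}, which is Condition (H1) of \cite{BBFGMP}, is the case $\kappa<R_S$. It includes all classes with finitely many simple permutations.

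\begin{theorem}[\cite{BBFGMP,BBFS}]\label{thm:old}
Under \eqref{H}, $\mu_{\Si_n}$ converges in distribution to the biased Brownian separable permuton $\bm\mu^{(p)}$, where
\begin{equation}\label{eq:p}
p=\frac{(1+\kappa)^3\Occ_{12}(\kappa)+1}{(1+\kappa)^3(\Occ_{12}(\kappa)+\Occ_{21}(\kappa))+2}.
\end{equation}
\end{theorem}

The standard case is the main theorem of Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite[Theorem 1.10]{BBFGMP}, who also treat $\kappa=R_S$ under analytic assumptions. Borga, Bouvel, F\'eray and Stufler \cite[Theorem 1.1]{BBFS} removed these assumptions.

\subsection{Earlier work on pattern counts}

Theorem \ref{thm:old} amounts to the joint convergence of all the variables $\occ(\pi,\Si_n)/n^{|\pi|}$. The limit is zero as soon as $\pi$ is not separable, so the theorem does not give the order of magnitude of such counts. The following results are the closest to ours.
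\begin{itemize}
\item In the standard case, every moment of $\dens(\pi,\Si_n)$ has order $n^{-\db(\pi)/2}$ for $\pi$ in the class \cite[Section 1.6]{BBFGMP}. Here $\db(\pi)$ is the sum of $|\theta|-2$ over the simple nodes $\theta$ of the canonical tree of $\pi$. These moments are governed by rare events, and the existence of a limit law under some normalization is stated there as an open question.
\item Lenoir \cite{Lenoir} studies the analogous expected subgraph counts for graphs with a prescribed modular decomposition.
\item For $132$-avoiding permutations, Janson \cite{Janson} obtains joint limit laws for all pattern counts, normalized by powers of $n$ that depend on the pattern. We are looking for a result of this kind.
\end{itemize}

\subsection{Our results: All patterns}

The normalization is given by a recursion on the pattern.

\begin{definition}\label{def:exp}
We attach integers $a(\pi)\ge1$ and $b(\pi)\ge0$ to each permutation, starting from $a(1)=1$ and $b(1)=0$. Consider a decomposition $D=\eta[\pi_1,\dots,\pi_d]$, and put $a_i=a(\pi_i)$, $b_i=b(\pi_i)$. Let $\alpha$ be the second largest $a_i$, counted with multiplicity, and $J=\{i:a_i\ge\alpha\}$. The blocks indexed by $J$ are \emph{heavy}, the others \emph{light}. We split $J$ into a set $G$ of \emph{giant} indices and a set $K$ of \emph{medium} ones.
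\begin{itemize}
\item \emph{Type A:} $|J|=2$. Then $G=J$ and $K=\emptyset$.
\item \emph{Type B:} $|J|\ge3$ and $a_i>\alpha$ for one index $i$. Then $G=\{i\}$ and $K=J\setminus\{i\}$.
\item \emph{Type C:} $|J|\ge3$ and $a_i=\alpha$ for all $i\in J$. Then $G=\emptyset$ and $K=J$.
\end{itemize}
With $r=|K|$ and $r'=\max(r-1,0)$, set
\[
a(D)=\alpha+\max_i a_i,\qquad b(D)=2\alpha r'+\sum_{i\in J}b_i .
\]
We call $D$ \emph{principal} if its skeleton is $12$, $21$ or simple. The exponents $a(\pi)$, $b(\pi)$ and the type of $\pi$ are those of any principal decomposition of $\pi$.
\end{definition}

Both exponents are additive under $\oplus$ and $\ominus$, so the choice of a principal decomposition does not matter. A separable pattern of size $k$ has exponents $(k,0)$.

\begin{definition}
A pattern $\pi$ is \emph{tame} if $\Occ_\eta(\kappa)<\infty$ for every indecomposable $\eta$ that is the skeleton of a decomposition of a block of $\pi$.
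\end{definition}

\emph{In the standard case, every pattern is tame.} When $\kappa=R_S$, separable patterns are still tame, and so are all patterns of size at most $k$ if $S^{(k)}(\kappa)<\infty$.

\begin{theorem}[Main Theorem]\label{thm:main}
Assume \eqref{H}. There are almost surely finite random variables $\La_\pi$, indexed by the tame patterns, such that in the product topology
\[
\left(\mu_{\Si_n},\ \Big(\frac{\occ(\pi,\Si_n)}{n^{a(\pi)}(\log n)^{b(\pi)}}\Big)_{\pi}\right)\xrightarrow{\ d\ }\big(\bm\mu^{(p)},(\La_\pi)_\pi\big).
\]
If $\pi$ is tame and occurs in some element of $\langle\SSS\rangle$, then $\La_\pi>0$ almost surely, and:
\begin{enumerate}
\item if $\pi$ is separable, then $\La_\pi=\dens(\pi,\bm\mu^{(p)})/|\pi|!$;
\item if $\pi$ is not separable, then the law of $\La_\pi$ has unbounded support;
\item if $\pi$ has type C, then $\La_\pi$ is a positive stable variable of index $1/a(\pi)$, independent of $\bm\mu^{(p)}$.
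\end{enumerate}
\end{theorem}

The limits are constructed explicitly in Section \ref{sec:limit}. Theorem \ref{thm:main} contains Theorem \ref{thm:old}, which is not used in its proof. In the standard case it answers the question of \cite{BBFGMP} for every pattern, with no additional hypothesis.

\begin{example}
The table compares typical values with the expectations found in \cite{BBFGMP}, for a class in the standard case containing $2413$.
\[
\begin{array}{|l|c|l|l|}\hline
\pi&\text{type}&\text{typical order}&\text{order of the mean}\\\hline
2413&\mathrm C&n^2(\log n)^6&n^3\\
2413\oplus1&\mathrm A&n^3(\log n)^6&n^4\\
2413[12,1,1,1]&\mathrm B&n^3(\log n)^4&n^4\\
2413[12,12,1,1]&\mathrm A&n^4&n^5\\
2413[12,12,12,1]&\mathrm C&n^4(\log n)^8&n^6\\
2413[2413,2413,2413,2413]&\mathrm C&n^4(\log n)^{36}&n^{11}\\\hline
\end{array}
\]
\end{example}

\subsection{Our results: Simple patterns}

For simple patterns we compute the constants and show that tameness is exactly the right condition. Set
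\begin{equation}\label{eq:rho}
\rho=\frac{\kappa(1-\kappa)}{1+\kappa}-S(\kappa),\qquad
\gamma=\sqrt{\frac{\rho}{2\pi\,\big(S''(\kappa)+4(1+\kappa)^{-3}\big)}} .
\end{equation}
(In the expressions $2\pi$ and $\sqrt\pi$, the letter $\pi$ is the usual constant.)

\begin{theorem}\label{thm:simple}
Assume \eqref{H}, and let $\theta$ be a simple permutation of size $k$. If $\Occ_\theta(\kappa)<\infty$, then
\[
\frac{\occ(\theta,\Si_n)}{n^2(\log n)^{2k-2}}\xrightarrow{\ d\ }\frac{2\pi B_\theta^2}{\bm N_\theta^2},
\qquad B_\theta=\frac{2^{k-1}-k}{(k-1)!}\,\frac{\gamma^k\Occ_\theta(\kappa)}{\rho}.
\]
The convergence is joint over all such $\theta$ and with $\mu_{\Si_n}$. The $\bm N_\theta$ are independent standard Gaussian variables, independent of $\bm\mu^{(p)}$. If $\Occ_\theta(\kappa)=\infty$, the left-hand side tends to infinity in probability.
\end{theorem}

\begin{remark}
When $\kappa=R_S$, we do not claim that tameness is necessary for patterns that are not simple. We also do not treat the regimes of \cite{BBFGMP} in which \eqref{H} fails.
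\end{remark}

\subsection{Outline of the proof}

Here is an informal explanation of the exponents. The permutation is encoded by a critical Galton--Watson tree with $n$ leaves. A node whose children carry subtrees of sizes $m_1,\dots,m_k$ may be the root of $m_1\cdots m_k$ occurrences of a simple pattern of size $k$. Each size has a tail of order $m^{-1/2}$, so about $nx^{-1/2}(\log n)^{k-1}$ nodes have a product above $x$. This number is of order one for $x=n^2(\log n)^{2k-2}$. For a general pattern, only the heavy blocks are worth placing in large subtrees, and each tie between them produces a logarithm. The proof has three steps.

\smallskip\noindent\textbf{Step 1: Localization.} First moment estimates show that almost all occurrences are rooted at a bounded number of nodes, whose subtrees have prescribed orders of magnitude.

\smallskip\noindent\textbf{Step 2: Point processes.} These nodes converge to the branch points of the Brownian tree (type A), to Poisson points on its skeleton (type B), and to Poisson points on its leaves (type C).

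\smallskip\noindent\textbf{Step 3: Induction.} The limit for a pattern is a sum over these points, whose terms involve the limits for its heavy blocks.

\smallskip
The idea of using a decorated Galton--Watson tree with one type comes from \cite{BBFS}; we group the nodes differently, so that no signs have to be recovered. The signed excursion comes from \cite{BBFGP,Maazoun}. Poisson limits for rare fringe subtrees appear in \cite{CD,KV}. We need the joint limit with the shape of the tree and with configurations that are not fringe subtrees, so we give a direct proof.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:trees} sets up the tree model and sorts the occurrences of a pattern.
\item Sections \ref{sec:enum} and \ref{sec:negl} carry out Step 1.
\item Section \ref{sec:pp} constructs the limit and carries out Step 2.
\item Section \ref{sec:back} proves Theorems \ref{thm:main} and \ref{thm:simple}.
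\end{itemize}
Constants $C$ may depend on $\SSS$ and on the patterns considered, but never on $n$.

\section{Coding permutations by trees}\label{sec:trees}

\subsection{A Galton--Watson tree}

Let $U$ be the generating series of separable permutations. It is the inverse of $f(t)=t(1-t)/(1+t)$, as follows from \cite[Proposition 4.1]{BBFGMP} with $S=0$, and its radius of convergence is $f(\sqrt2-1)$. We have $f'(t)=2(1+t)^{-2}-1$. Since $f'(\kappa)=S'(\kappa)>0$, we get $\kappa<\sqrt2-1$. Hence $y=f(\kappa)$ lies inside the disk of convergence of $U$, and
\[
U(y)=\kappa,\qquad U'(y)=1/S'(\kappa),\qquad U''(y)=4(1+\kappa)^{-3}U'(y)^3 .
\]
Moreover $\rho=\int_0^\kappa(f'-S')$ is positive, because $f'-S'$ decreases and vanishes at $\kappa$.

Let $\mathcal G$ be the set of permutations $\theta[s_1,\dots,s_d]$ with $\theta\in\SSS$ and all $s_i$ separable. In what follows, a \emph{tree} is a rooted plane tree in which each internal node has a label $g\in\mathcal G$ and $|g|$ children. Its size $|t|$ is its number of leaves. It encodes a permutation $\perm(t)$ by recursive substitution, and we write $\occ(\pi,t)$ for $\occ(\pi,\perm(t))$.

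Every permutation is uniquely of the form $s[\sigma_1,\dots,\sigma_m]$, with $m\ge1$, $s$ separable and all $\sigma_i$ indecomposable. It follows by induction that $\perm$ is a bijection from trees to the indecomposable elements of $\langle\SSS\rangle$.

Let $\TT$ be the Galton--Watson tree in which a node is a leaf with probability $p_0=\rho/y$, and has label $g$ with probability $y^{|g|-1}$. These numbers sum to $(\rho+S(U(y)))/y=1$. The offspring law has mean $(S\circ U)'(y)=1$ and finite variance
\[
\varsigma^2=y\,(S\circ U)''(y)=y\,U'(y)^2\big(S''(\kappa)+4(1+\kappa)^{-3}\big).
\]
It charges all large integers. Since $\PP(\TT=t)=\rho^{|t|}/y$, the tree $\TT_n$ obtained by conditioning on $|\TT|=n$ is uniform. We put $q_n=\PP(|\TT|=n)$, and only consider $\TT_n$ when $q_n>0$.

\begin{lemma}\label{lem:forest}
Let $\bm F_m$ be the total size of $m$ independent copies of $\TT$, and $c=\sqrt{p_0/(2\pi\varsigma^2)}$. Then $\PP(\bm F_m=n)\le Cmn^{-3/2}$ for all $m,n\ge1$, and $\PP(\bm F_m=n)\sim cmn^{-3/2}$ for fixed $m$.
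\end{lemma}

\begin{proof}
This is a classical argument (compare \cite{Minami}). Observe the \L ukasiewicz path of the forest just after each leaf. This gives a random walk $\bm W$ with steps at least $-1$ and span $1$. By Wald's identities, its steps have mean $0$ and variance $\varsigma^2/p_0$. The variable $\bm F_m$ is its hitting time of $-m$, so the cycle lemma gives $\PP(\bm F_m=n)=\frac mn\PP(\bm W_n=-m)$. The local limit theorem concludes.
\end{proof}

In particular $q_n\sim cn^{-3/2}$. Note also that $\gamma=c\,y\,U'(y)$.

\subsection{Forks and contexts}

For $d\ge2$, a \emph{$d$-fork} of a tree is a node together with $d$ of its children. Its \emph{branches} are the subtrees rooted at these children. Its \emph{context} $H$ consists of the label $g$ of the node, the positions of the $d$ children (the \emph{holes}), and the subtrees rooted at the other children (the \emph{side trees}). Let $|H|$ be the total size of the side trees; there are finitely many $d$-contexts of each size. We define a measure on contexts by
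\[
\omega(H)=y^{|g|-1}\prod_{t\text{ side tree of }H}\PP(\TT=t).
\]
Let $\HH_\eta$ be the set of contexts whose holes form the pattern $\eta$ in $g$.

\begin{lemma}\label{lem:weights}
The weight $\omega(\HH_\eta)$ is finite if $|\eta|=2$, or if $\eta$ is the skeleton of a decomposition of an indecomposable tame pattern. For $\theta$ simple of size $k$,
\begin{equation}\label{eq:weights}
\omega(\HH_\theta)=y^{k-1}U'(y)^k\Occ_\theta(\kappa),\qquad\text{and}\qquad
\frac{\omega(\HH_{12})}{\omega(\HH_{12})+\omega(\HH_{21})}=p .
\end{equation}
\end{lemma}

\begin{proof}
Put $U_\tau=\sum_s\occ(\tau,s)y^{|s|}<\infty$, the sum being over separable $s$. Sorting the occurrences of $\eta$ in an element of $\mathcal G$ by their intersections with the $s_i$ gives
\[
y\,\omega(\HH_\eta)=\sum_{g\in\mathcal G}\occ(\eta,g)\,y^{|g|}
=\sum_{\eta=\eta'[\eta_1,\dots,\eta_m]}\Occ_{\eta'}(\kappa)\prod_{i=1}^mU_{\eta_i},
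\]
where $m\ge1$ and the $\eta_i$ are separable. If $\eta$ is the skeleton of a decomposition of an indecomposable pattern, then so is every $\eta'$ in this sum, and $\eta'$ is indecomposable. Tameness then makes the sum finite. For a simple $\eta$ there is only one term, and $U_1=yU'(y)$. Finally $U_{12}=U_{21}=y^2U''(y)/4$, whence $\omega(\HH_{12})=yU'(y)^2\big(\Occ_{12}(\kappa)+(1+\kappa)^{-3}\big)$, and likewise for $21$.
\end{proof}

\subsection{Dominant occurrences}

Let $|\pi|\ge2$. An occurrence of $\pi$ in a tree is a set of leaves, and its \emph{root} is their first common ancestor. The children of the root that have a descendant in the occurrence form a fork. They split the occurrence according to a decomposition $D=\eta[\pi_1,\dots,\pi_d]$ of $\pi$, and the context of the fork lies in $\HH_\eta$. The number of occurrences with decomposition $D$ is therefore
\begin{equation}\label{eq:XD}
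X_D(t)=\sum_{\text{forks with context in }\HH_\eta}\ \prod_{i=1}^d\occ(\pi_i,t_i),
\end{equation}
where $t_1,\dots,t_d$ are the branches of the fork.

If $\pi$ is decomposable, we call $D$ \emph{dominant} when it is principal. If $\pi$ is indecomposable, every decomposition refines the principal one, and we call $D$ \emph{dominant} when no heavy block of the principal decomposition is split.

\begin{lemma}\label{lem:dominant}
\begin{enumerate}
\item Two disjoint blocks $\pi',\pi''$ of $\pi$ satisfy $a(\pi')+a(\pi'')\le a(\pi)$. In particular $a(\pi')<a(\pi)$ for every proper block.
\item Let $\pi$ be indecomposable. A dominant decomposition has the same heavy blocks, type and exponents as the principal one. Any other decomposition satisfies $(a(D),b(D))<(a(\pi),b(\pi))$ in the lexicographic order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $|\pi|$. If $\pi=\theta[\pi_1,\dots,\pi_d]$ with $\theta$ simple, the two blocks lie either in the same $\pi_i$ or in two different ones, and both cases follow from the induction hypothesis. Otherwise write $\pi$, say, as a sum of $\oplus$-indecomposable components. A block lies in one component or is a sum of components. The two blocks therefore lie in the same component or meet disjoint sets of components, and we conclude by additivity.

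(2) Pieces of light blocks are light by (1), which gives the first claim. Let $D$ be any decomposition. By (1), the exponents $a$ of two of its blocks have sum at most $a(\pi)$. Equality forces them to be two unsplit blocks of the principal decomposition, with the two largest exponents. So if $a(D)=a(\pi)$, then $\alpha$ is unchanged, a block with $a_i>\alpha$ is not split, and the heavy blocks of $D$ are the unsplit heavy blocks. If moreover $D$ is not dominant, it has fewer heavy blocks. Then $r'$ decreases strictly, and $b(D)<b(\pi)$.
\end{proof}

An occurrence is \emph{dominant} if its decomposition is. Its \emph{heavy fork} then consists of its root and of the children that hold its heavy blocks.

Let $D=\eta[\pi_1,\dots,\pi_d]$ be principal and let $H$ be a $|J|$-context. Fill the holes of $H$ with leaves, and replace the heavy blocks of $D$ by single entries. We denote by $c_D(H)$ the number of occurrences of the resulting pattern in the resulting tree that send these entries to the holes. The number of dominant occurrences of $\pi$ in $t$ is
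\begin{equation}\label{eq:dom}
\sum_{D\text{ principal}}\ \ \sum_{|J|\text{-forks of }t}c_D(H)\prod_{i\in J}\occ(\pi_i,t_i),
\end{equation}
where the branches are indexed by $J$ from left to right. Each term counts the occurrences with a given heavy fork.

\section{Enumeration of forks}\label{sec:enum}

Put $R(j)=(j+1)q_{j+1}/p_0$ for $j\ge0$, and $R(j)=0$ for $j<0$. Replacing the subtree at a node by a marked leaf shows that the expected number of forks of $\TT_n$ with context $H$ and branches $t_1,\dots,t_d$ is
\begin{equation}\label{eq:first}
\omega(H)\,\frac{R\big(n-|H|-\sum_i|t_i|\big)}{q_n}\prod_{i=1}^d\PP(\TT=t_i).
\end{equation}
For a set $\HH$ of $d$-contexts, let $Q_\HH(j)=\sum_{H\in\HH}\omega(H)R(j-|H|)$ and
\[
\|\HH\|_n=\sqrt n\max_{n/2\le j\le n}Q_\HH(j)+\frac1{\sqrt n}\sum_{j\le n}Q_\HH(j).
\]

\begin{lemma}\label{lem:regular}
Suppose that $\HH$ is finite, or is obtained from a set $\HH_\eta$ of finite weight by removing finitely many contexts. Then $\|\HH\|_n$ is bounded, and $\limsup_n\|\HH\|_n\le C\omega(\HH)$ with $C$ independent of $\HH$.
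\end{lemma}

\begin{proof}
As $R(j)\sim(c/p_0)j^{-1/2}$, it suffices to show that $Q_\HH(j)=(\omega(\HH)+o(1))R(j)$. This is clear for finite sets, so we only need to consider $\HH_\eta$. By exchangeability,
\[
\sum_iR(j-i)\,\PP(\bm F_m=i)=\frac{j+1}{p_0(m+1)}\,\PP(\bm F_{m+1}=j+1).
\]
By Lemma \ref{lem:forest}, this is at most $C(j+1)^{-1/2}$ uniformly in $m$, and equivalent to $R(j)$ for fixed $m$. We take $m=|g|-|\eta|$, multiply by $y^{|g|-1}\occ(\eta,g)$, and sum over $g$ using dominated convergence.
\end{proof}

\begin{lemma}[Counting forks]\label{lem:count}
Let $Z$ be a function on trees such that $\PP(Z(\TT_m)\ge z)\le C_0m/z$ for all $m,z\ge1$; for instance $Z(t)=|t|$. Let $z_1,\dots,z_d\ge1$. The expected number of forks of $\TT_n$ with context in $\HH$ and $Z(t_i)\ge z_i$ for all $i$ is at most
\[
C\,\|\HH\|_n\;n\prod_{i=1}^dz_i^{-1/2},
\]
where $C$ depends only on $\SSS$, $C_0$ and $d$. If we also require $|t_i|\le\delta z_i$ for a given $i$, with $\delta<1$, the bound may be multiplied by $\sqrt\delta$.
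\end{lemma}

\begin{proof}
Let $\delta_i\in(0,\infty]$, require $|t_i|\le\delta_iz_i$ for each $i$, and set
\[
\lambda_i(m)=m^{-3/2}\min(1,m/z_i)\,\mathbf 1_{m\le\delta_iz_i}.
\]
By \eqref{eq:first}, the expectation is at most
\[
Cn^{3/2}\sum_{m_1,\dots,m_d}Q_\HH\Big(n-\sum_i m_i\Big)\prod_i\lambda_i(m_i).
\]
With $\zeta_i=z_i^{-1/2}\min(1,\sqrt{\delta_i})$, we have
\[
\sum_m\lambda_i(m)\le C\zeta_i,\qquad \max_{m\ge n/(2d)}\lambda_i(m)\le C\zeta_i/n .
\]
If $\sum m_i\le n/2$, we bound $Q_\HH$ by $\|\HH\|_n/\sqrt n$ and use the first estimate for all indices. Otherwise some $m_i$ exceeds $n/(2d)$. We use the second estimate for this index, bound the sum of $Q_\HH$ over $m_i$ by $\|\HH\|_n\sqrt n$, and use the first estimate for the other indices. Both cases give $C\|\HH\|_n\,n\prod\zeta_i$.
\end{proof}

\section{Asymptotic analysis: Negligible occurrences}\label{sec:negl}

For $x\ge1$, set $N_\pi(x)=x^{a(\pi)}(1+\log x)^{b(\pi)}$, and define $N_D$ in the same way.

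\subsection{A sum over scales}

Fix a decomposition $D$, with the notation of Definition \ref{def:exp}, and an integer $L\ge1$. For $l\in\{0,\dots,L\}^d$, let
\[
W(l)=2^{L-\frac12\sum l_i}\,\min\Big(1,\frac{\prod_iN_{\pi_i}(2^{l_i})}{N_D(2^L)}\Big).
\]
The position of $l$ relative to the optimal scales is measured by
\[
h=\sum_{i\in G}(L-l_i),\qquad s=\sum_{i\notin J}l_i,\qquad e=\sum_{i\in K}l_i-(2-|G|)L-2r'\log_2L ,
\]
and we put $\Delta(l)=h+s+|e|$. Note that $e=0$ in type A and $h=0$ in type C, and that
\begin{equation}\label{eq:number}
2^{L-\frac12\sum l_i}=L^{-r'}\,2^{-(e+s-h)/2}.
\end{equation}

\begin{lemma}\label{lem:dyadic}
There are $C,\beta>0$ such that $\sum_{l:\,\Delta(l)\ge M}W(l)\le C2^{-\beta M}$ for all $L\ge1$ and $M\ge0$.
\end{lemma}

\begin{proof}
We bound $N_{\pi_i}(2^{l_i})$ by $C2^{a_il_i}L^{b_i}$ for a heavy block, and by $C2^{(\alpha-1/2)l_i}$ for a light block. Let $h'=h$ in type B and $h'=0$ otherwise. Since $a(D)=\sum_{i\in G}a_i+(2-|G|)\alpha$, the fraction in $W(l)$ is at most
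\[
C\,2^{-\alpha h-h'+\alpha e+(\alpha-1/2)s}\le C\,2^{\alpha x},\qquad\text{where }x=e+s-h-\frac{s+h'}{2\alpha}.
\]
Using \eqref{eq:number} and $\alpha\ge1$, we get
\[
W(l)\le CL^{-r'}2^{-(s+h')/(4\alpha)}\,2^{-x/2}\min(1,2^{\alpha x})\le CL^{-r'}2^{-(s+h')/(4\alpha)-|x|/2}.
\]
In each of the three types, $\Delta(l)\le C(s+h'+|x|)$. Hence $W(l)\le CL^{-r'}2^{-2\beta\Delta(l)}$ for some $\beta>0$. Finally, $e$ ranges over a translate of $\mathbb Z$, and at most $C(1+h+s)^dL^{r'}$ vectors $l$ give the same triple $(h,s,e)$.
\end{proof}

\subsection{Tightness}

Let $|\pi|\ge2$. We denote by $Z(t)$ the least $z\ge1$ such that $\occ(\pi',t)\le N_{\pi'}(z)$ for all proper blocks $\pi'$ of $\pi$. Taking $\pi'=1$ shows that $Z(t)\ge|t|$. Moreover $Z(t')\le Z(t)$ if $t'$ is the subtree rooted at a node of $t$. The \emph{scale} of a fork is the vector $l$ given by $l_i=\lfloor\log_2Z(t_i)\rfloor$.

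\begin{proposition}\label{prop:tail}
If $\pi$ is tame, then $\PP\big(\occ(\pi,\TT_n)>N_\pi(x)\big)\le Cn/x$ for all $n$ and $x\ge1$.
\end{proposition}

\begin{proof}
We use induction on $|\pi|$, the case $\pi=1$ being trivial. Blocks of tame patterns are tame, so the induction hypothesis gives $\PP(Z(\TT_m)\ge z)\le Cm/z$.

Let $D$ be a decomposition of $\pi$ with $\omega(\HH_\eta)<\infty$. For $\mathcal E\subset\{0,\dots,L\}^d$, let $X_{D,\mathcal E}$ be the part of \eqref{eq:XD} coming from forks whose scale is in $\mathcal E$. A fork of scale $l$ contributes at most $C\prod_iN_{\pi_i}(2^{l_i})$. As $\min(1,\cdot)$ is subadditive, Lemmas \ref{lem:regular} and \ref{lem:count} give
\begin{equation}\label{eq:key}
\EE\min\Big(1,\frac{X_{D,\mathcal E}(\TT_n)}{N_D(2^L)}\Big)\le C\,n2^{-L}\sum_{l\in\mathcal E}W(l).
\end{equation}
Outside an event of probability at most $Cn2^{-L}$, we have $Z(\TT_n)\le2^L$, and then all scales lie in $\{0,\dots,L\}^d$. Lemma \ref{lem:dyadic} therefore yields
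\begin{equation}\label{eq:XDbound}
\EE\min\Big(1,\frac{X_D(\TT_n)}{N_D(2^L)}\Big)\le Cn2^{-L}.
\end{equation}

If $\pi$ is indecomposable, this applies to all its decompositions by Lemma \ref{lem:weights}. Take $L=1+\lfloor\log_2x\rfloor$. Then $N_D(2^L)\le CN_\pi(x)$ by Lemma \ref{lem:dominant}, and we conclude by summing over $D$. If $\pi$ is $\pi'\oplus\pi''$ or $\pi'\ominus\pi''$, we use instead $\occ(\pi,t)\le\occ(\pi',t)\occ(\pi'',t)$ and $N_\pi=N_{\pi'}N_{\pi''}$.
\end{proof}

\subsection{Localization}

An occurrence of $\pi$ in $\TT_n$ is \emph{$\eps$-good} if it is dominant and its heavy fork satisfies
\[
|H|\le1/\eps,\qquad |t_i|\ge\eps n\ \ (i\in G),\qquad n^\eps\le|t_i|\le n^{1-\eps}\ \ (i\in K),
\]
and, in types B and C,
\[
\eps\le\frac{\prod_{i\in K}|t_i|}{n^{2-|G|}(\log n)^{2r-2}}\le\frac1\eps .
\]
Let $\Bad^\eps_\pi(\TT_n)$ be the number of occurrences that are not $\eps$-good.

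\begin{proposition}\label{prop:local}
If $\pi$ is tame and $|\pi|\ge2$, then
\[
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \EE\min\Big(1,\frac{\Bad^\eps_\pi(\TT_n)}{N_\pi(n)}\Big)=0 .
\]
\end{proposition}

\begin{proof}
We use induction on $|\pi|$ and treat each decomposition $D$ separately.

\smallskip\noindent\textbf{First case: $D$ is dominant.}
Here $\omega(\HH_\eta)<\infty$. Take $L=\lceil\log_2n\rceil+M_0$, where $M_0$ is a large constant, so that $\PP(Z(\TT_n)>2^L)$ is as small as we wish. We work on the complementary event. Constants may now depend on $M_0$, and $N_D(2^L)\le CN_\pi(n)$. We discard terms of \eqref{eq:XD} in three rounds.
\begin{itemize}
\item We discard the forks with $\Delta(l)>M$. By \eqref{eq:key} and Lemma \ref{lem:dyadic}, this costs at most $C2^{-\beta M}$. There remain at most $C_ML^{r'}$ scales. For each of them, \eqref{eq:number} is at most $C_ML^{-r'}$.
\item We discard the remaining forks with $l_i\notin[\delta L,(1-\delta)L]$ for some $i\in K$. If $K\ne\emptyset$, then $r\ge2$, and this concerns at most $C_M(\delta L+1)L^{r-2}$ scales. By Lemma \ref{lem:count}, the expected number of such forks is at most $C_M(\delta+1/L)$.
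\item We discard the remaining forks with $|t_i|\le\delta2^{l_i}$ for some $i$, and those whose context has size above $M'$. By Lemmas \ref{lem:regular} and \ref{lem:count}, their expected number is at most
\[
C_M\big(\sqrt\delta+\omega\{H\in\HH_\eta:|H|>M'\}\big)+o(1).
\]
\end{itemize}
The total cost is small if we choose first $M$, then $\delta$ and $M'$. For the surviving forks we have $\delta2^{l_i}<|t_i|<2^{l_i+1}$ for all $i$, and $h,s,|e|\le M$. In particular the light branches are bounded, and so is the context of the heavy fork. The corresponding occurrences are thus $\eps$-good, for $\eps$ small enough and $n$ large.

\smallskip\noindent\textbf{Second case: $D$ is not dominant and $\pi$ is indecomposable.}
By \eqref{eq:XDbound}, the sequence $X_D(\TT_n)/N_D(n)$ is tight, and $N_D(n)=o(N_\pi(n))$ by Lemma \ref{lem:dominant}.

\smallskip\noindent\textbf{Third case: $D$ is not dominant and $\pi$ is decomposable.}
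The skeleton is then decomposable and has size at least $3$. Up to symmetry, it is $\eta'\oplus\eta''$ with $|\eta'|\ge2$. Let $\pi=\pi'\oplus\pi''$ be the corresponding splitting.

An occurrence with decomposition $D$ contains an occurrence of $\pi'$ with the same root, and its other points lie in other children of this root. If the occurrence of $\pi'$ is $\eps$-good, these other points lie in the side trees of its heavy fork. Hence
\[
X_D(\TT_n)\le\Bad^\eps_{\pi'}(\TT_n)\,\occ(\pi'',\TT_n)+\eps^{-|\pi''|}\occ(\pi',\TT_n).
\]
We divide by $N_\pi(n)=N_{\pi'}(n)N_{\pi''}(n)$, and let $n\to\infty$ and then $\eps\to0$. Proposition \ref{prop:tail} and the induction hypothesis show that $X_D(\TT_n)/N_\pi(n)\to0$ in probability.
\end{proof}

\section{Asymptotic analysis: Convergence of the forks}\label{sec:pp}

Let $\mathcal P_k$ be the set of tame patterns of size at most $k$. Throughout this section we fix $k\ge2$, put
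\[
V(t)=\big(\occ(\pi,t)/N_\pi(|t|)\big)_{\pi\in\mathcal P_{k-1}},
\]
and assume that
\begin{equation}\label{eq:IH}
V(\TT_n)\text{ converges in distribution to a law }\mathcal L_{k-1}\text{ on }[0,\infty)^{\mathcal P_{k-1}}.
\end{equation}
This is trivial for $k=2$, and will be proved by induction in Section \ref{sec:back}.

\subsection{The limiting object}\label{sec:limit}

Let $\ee$ be a normalized Brownian excursion. An \emph{excursion interval} at level $h\ge0$ is the closure of a connected component of $\{\ee>h\}$. We define a measure on intervals by
\[
\bm\ell=\frac2{\varsigma\sqrt{p_0}}\int_0^\infty dh\sum_{I\text{ at level }h}\delta_I .
\]
It determines $\ee$, since $\ee(x)$ is proportional to $\bm\ell\{I:x\in I\}$. Almost surely, the local minima of $\ee$ in $(0,1)$ are strict and have distinct levels. Each of them is the common endpoint of two excursion intervals $I_1,I_2$, taken in this order. We call $(I_1,I_2)$ a \emph{branch point}, with \emph{location} $I_1\cup I_2$.

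For $j\in\{1,2\}$, let $du$ be the measure $du_1\cdots du_{r-1}$ on $\{u\in(0,1)^r:\sum u_i=j\}$, and set
\[
\nu_{r,j}=c^r\;\omega(dH)\otimes du\otimes w^{-3/2}dw\otimes\mathcal L_{k-1}(dV_1)\otimes\dots\otimes\mathcal L_{k-1}(dV_r),\qquad w>0 .
\]
Here $H$ is an $(r+1)$-context with one distinguished hole if $j=1$, and an $r$-context if $j=2$. Given $\ee$, we consider the following independent point processes.
\begin{itemize}
\item $\sA$ has one point $(I_1,I_2,H)$ for each branch point. The $2$-contexts $H$ are independent, with law proportional to $\omega$.
\item $\sB_r$, for $2\le r\le k$, is a Poisson process with intensity $\bm\ell(dI)\otimes\nu_{r,1}$.
\item $\sC_r$, for $3\le r\le k$, is a Poisson process with intensity $p_0^{-1}dx\otimes\nu_{r,2}$, where $x\in[0,1]$ is identified with the interval $I=\{x\}$.
\end{itemize}
The location of a point of $\sB_r$ or $\sC_r$ is its interval.

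For an excursion interval $I$ and $\pi\in\mathcal P_k$, we define $\bm X_\pi(I)\in[0,\infty]$ recursively. First, $\bm X_1(I)$ is the length of $I$. For $|\pi|\ge2$, $\bm X_\pi(I)$ is the sum of the following terms, over the principal decompositions $D$ of $\pi$ and over the points located in the interior of $I$:
\begin{equation}\label{eq:limit}
\begin{array}{lll}
\text{type A},\ G=\{i<i'\}:& c_D(H)\,\bm X_{\pi_i}(I_1)\,\bm X_{\pi_{i'}}(I_2),&(I_1,I_2,H)\in\sA;\\[3pt]
\text{type B},\ G=\{i_0\}:& c_D(H)\,\bm X_{\pi_{i_0}}(I')\,w^\alpha\prod_{i\in K}u_i^{b_i}V_i(\pi_i),&(I',H,u,w,V)\in\sB_r;\\[3pt]
\text{type C}:& c_D(H)\,w^\alpha\prod_{i\in K}u_i^{b_i}V_i(\pi_i),&(I',H,u,w,V)\in\sC_r .
\end{array}
\end{equation}
The coordinates of $u$ and $V$ are indexed by $K$ in increasing order. In type B, we only keep the points whose distinguished hole is the one indexed by $i_0$. Finally we set
\[
\La_\pi=\bm X_\pi([0,1]),
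\]
and let $\mathcal L_k$ be the law of $(\La_\pi)_{\pi\in\mathcal P_k}$. These laws are consistent in $k$, since $\La_\pi$ only involves coordinates of the $V_i$ indexed by patterns smaller than $\pi$.

\subsection{Discrete point processes}

If the leaves below a node $v$ of $\TT_n$ have ranks $m+1,\dots,m'$, we put $I_v=[m/n,m'/n]$. Let $\bm\ell_n=n^{-1/2}\sum_v\delta_{I_v}$. The process $\sA_n$ has a point $(I_{v_1},I_{v_2},H)$ for each $2$-fork with children $v_1,v_2$ and context $H$.

The process $\sB_{n,r}$ is built from the $(r+1)$-forks with a distinguished branch, and $\sC_{n,r}$ from the $r$-forks. In both cases, the $r$ undistinguished branches $t_1,\dots,t_r$ are called \emph{medium}. A fork at $v$ gives the point
\[
\big(I_v,H,u,w,V(t_1),\dots,V(t_r)\big),\qquad u_i=\frac{\log|t_i|}{\log n},\quad w=\frac{\prod_i|t_i|}{n^j(\log n)^{2r-2}},
\]
provided that $u\in(0,1)^r$. Here $j=1$ for $\sB$ and $j=2$ for $\sC$.

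We use the vague topology on the following locally compact spaces. Intervals are identified with their pairs of endpoints, and must have positive length except in $\sC$. Contexts are discrete, $u\in(0,1)^r$, $w\in(0,\infty)$, and each $V_i$ lies in the compact space $[0,\infty]^{\mathcal P_{k-1}}$.

\begin{proposition}\label{prop:pp}
Under \eqref{eq:IH}, $\big(\bm\ell_n,\sA_n,(\sB_{n,r})_r,(\sC_{n,r})_r\big)$ converges in distribution to $\big(\bm\ell,\sA,(\sB_r)_r,(\sC_r)_r\big)$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{The shape of the tree}\label{sec:shape}

We use the following theorem of Kortchemski \cite[statement (II) of the introduction]{Kort}. Consider a Galton--Watson tree with a critical aperiodic offspring law of variance $\varsigma^2\in(0,\infty)$, conditioned to have $n$ leaves, and let $\bm\zeta$ be its number of nodes. Then its depth-first height function, rescaled to $[0,1]$ and divided by $2\sqrt{\bm\zeta}/\varsigma$, converges in distribution to $\ee$ for the uniform norm.

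By Hoeffding's inequality, the probability that the number of leaves among the first $i$ nodes of $\TT$ deviates from $p_0i$ by $n^{2/3}$, for some $i\le\min(\bm\zeta,2n/p_0)$, is $o(q_n)$. So in $\TT_n$ we have $\bm\zeta/n\to1/p_0$, and $I_v$ is uniformly close to the rescaled time interval spent in the subtree at $v$. By Skorokhod's theorem, we may assume in this subsection that all these convergences are almost sure.

Suppose that the intervals of a sequence of nodes converge to an interval $I$ of positive length, and that their rescaled heights converge to $h$. Then $\ee\ge h$ on $I$, with equality at both endpoints. If $h$ is not the level of a local minimum, $I$ is an excursion interval at level $h$. Conversely, every excursion interval at such a level is approximated by the interval of exactly one node of the corresponding generation, namely the ancestor of the node visited at its midpoint. Each generation has at most $1/\eps$ intervals of length at least $\eps$. Dominated convergence in $h$ now gives $\bm\ell_n\to\bm\ell$.

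Next, suppose that the intervals of two siblings converge to $[x_1,x_2]$ and $[x_3,x_4]$, both of positive length. Then $\ee$ attains its minimum over $[x_1,x_4]$ at all four points. Since local minima have distinct levels, $x_2=x_3$ and the limit is a branch point.

Conversely, given a branch point $(I_1,I_2)$, consider the nodes visited at the midpoints of $I_1$ and $I_2$. The rescaled height of their first common ancestor tends to the level of the branch point. The intervals of the two children leading to them have lengths bounded below, so they converge to $(I_1,I_2)$ by the previous paragraph. Any pair of siblings with this limit separates the same two nodes, so there is only one such pair. Thus, when contexts are ignored, $(\bm\ell_n,\sA_n)$ converges to $(\bm\ell,\sA)$.

\subsection{Contexts at branch points}\label{sec:contexts}

Fix $\delta>0$ such that almost surely no interval of a branch point has length $\delta$; only countably many values are excluded. List the $2$-forks of $\TT_n$ whose two branches have size above $\delta n$, in the order of the right endpoints of their first intervals. In the limit these endpoints are distinct. By Lemmas \ref{lem:regular} and \ref{lem:count} with $Z(t)=|t|$, the contexts of the listed forks are tight.

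Let $A_n(H_1,\dots,H_m)$ be the event that the list of contexts is $(H_1,\dots,H_m)$. Let $\psi\ge0$ be continuous with compact support. We claim that, for every $2$-context $H'$,
\begin{multline}\label{eq:swap}
\omega(H')\,\EE\big[e^{-\bm\ell_n(\psi)};A_n(H_1,H_2,\dots,H_m)\big]\\
=\omega(H_1)\,\EE\big[e^{-\bm\ell_n(\psi)};A_n(H',H_2,\dots,H_m)\big]+o(1).
\end{multline}

Let $t'$ be the tree obtained by filling the holes of $H'$ with leaves, so that $\PP(\TT=t')=p_0^2\,\omega(H')$. Count the nodes of $\TT_n$ whose subtree is $t'$. Contracting copies of $t'$ to leaves shows that the $i$-th factorial moment of this number is
\[
(p_0\omega(H'))^i\;n'(n'-1)\cdots(n'-i+1)\,q_{n'}/q_n,\qquad n'=n-i(|t'|-1).
\]
Divided by $n$, this number therefore tends to $p_0\omega(H')$ in $L^2$.

Now take a tree in $A_n(H_1,\dots,H_m)$ with a marked copy of $t'$ outside the side trees of the listed forks; this restriction excludes $O(1)$ copies. Exchange the context $H_1$ of the first listed fork with the context $H'$ of the marked copy. This preserves the size, hence the probability, of the tree, and moves the intervals of the other nodes by $O(1/n)$.

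Outside a set of trees of probability $o(1)$, the exchange keeps the same forks in the list, in the same order, and changes $\bm\ell_n(\psi)$ by $o(1)$. Performing it again restores the original marked tree. Summing over marked trees on both sides and dividing by $p_0n$ gives \eqref{eq:swap}.

The same identity holds for each position in the list. Hence, in any subsequential limit, the conditional law of the contexts given $\bm\ell$ is proportional to $\prod_i\omega(H_i)$. As $\delta$ can be taken arbitrarily small, we obtain
\begin{equation}\label{eq:base}
(\bm\ell_n,\sA_n)\xrightarrow{\ d\ }(\bm\ell,\sA).
\end{equation}

\subsection{The Poisson processes}

Let $\Pi_n$ be the disjoint union of the $\sB_{n,r}$ and $\sC_{n,r}$, and let $\bm\nu$ be the conditional intensity of the corresponding limit. Fix a continuous function $\varphi$ with compact support and values in $[0,1)$. The forks giving a point in its support will be called \emph{items}. For some $\eps>0$, all items have bounded contexts, satisfy $u\in[\eps,1-\eps]^r$ and $w\in[\eps,1/\eps]$, and the $\sB$-items have an interval of length at least $2\eps$. Let $\KK$ be a compact set containing the possible values of $(H,u,w,V)$ for items, on which the same bounds on $H,u,w$ hold.

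We use the test functional
\[
\Psi=\exp\big(-\bm\ell_n(\psi)-\sA_n(\psi')\big)\,\chi\big(\bm\ell_n(\psi_0)\big).
\]
The functions $\psi,\psi',\psi_0,\chi$ are nonnegative, continuous and compactly supported, $\chi\le1$, and $\psi_0=1$ on intervals of length at least $\eps$. We write $\Psi_\infty$ for the same functional of $(\bm\ell,\sA)$. It suffices to prove that
\begin{equation}\label{eq:laplace}
\EE\Big[\Psi\prod_{x\in\Pi_n}(1-\varphi(x))\Big]\longrightarrow\EE\big[\Psi_\infty\,e^{-\bm\nu(\varphi)}\big].
\end{equation}
Indeed, the cutoff $\chi$ can then be removed by tightness, and the convergence of Laplace functionals implies convergence in distribution \cite[Chapter 16]{Kall}.

\smallskip\noindent\textbf{First step: The intensity.}
The \emph{content} of a fork is its context together with its medium branches. Let $\nu_n$ give it the mass $n^{j/2}\omega(H)\prod_{i=1}^r\PP(\TT=t_i)$. We claim that the image of $\nu_n$ in the coordinates $(H,u,w,V)$ converges vaguely to $\nu_{r,j}$.

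On a compact set, the sizes $m_i=|t_i|$ tend to infinity uniformly, so $q_{m_i}\sim cm_i^{-3/2}$. Given the sizes, the $V(t_i)$ are independent and their laws tend to $\mathcal L_{k-1}$ by \eqref{eq:IH}. The sum over the sizes may be replaced by an integral, and
\[
n^{j/2}\prod_{i=1}^rm_i^{-3/2}dm_i=\frac{w^{-1/2}}{(\log n)^{r-1}}\prod_{i=1}^rd\log m_i=w^{-3/2}\,dw\,du_1\cdots du_{r-1}.
\]
Finally $\sum u_i=j+O(\log\log n/\log n)$. This proves the claim.

\smallskip\noindent\textbf{Second step: Nested items.}
A content is \emph{clean} if none of its medium branches contains a fork whose $\sC$-coordinates $(H,u,w,V)$, computed with the same $n$, lie in $\KK$. For such an $r$-fork, the vector $(\lfloor\log_2|t_i|\rfloor)_i$ takes $O((\log n)^{r-1})$ possible values. Applying Lemma \ref{lem:count} to each of them, with $Z(t)=|t|$, shows that the expected number of these forks in $\TT_m$ is $O(m/n)$. As medium branches have size at most $n^{1-\eps}$, the unclean contents in $\KK$ have $\nu_n$-mass $o(1)$.

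For large $n$, distinct clean items have disjoint contents. Indeed, an item is determined by its node, because the sizes of the subtrees tell which children are holes and which one is distinguished. The node of an item cannot lie in a side tree of another, since side trees are bounded. It cannot lie in a medium branch of another either: such a branch is too small to hold a $\sB$-item, and holds no $\sC$-item by cleanliness.

\smallskip\noindent\textbf{Third step: Factorial moments.}
Consider a tree $t$ with an ordered list of $m$ distinct clean items, $m_B$ of kind $\sB$ and $m_C$ of kind $\sC$. Replace each $\sC$-item by a leaf and each $\sB$-item by its distinguished branch. We get a tree $t'$ of size $n'=n-O(n^{1-\eps})$, where $n'$ depends only on the contents.

To recover $t$, we insert the $\sC$-contents at distinct leaves of $t'$ and the $\sB$-contents just above nodes of $t'$, specifying an order when several go above the same node. The ratio $\PP(\TT=t)/\PP(\TT=t')$ is the product of the $\nu_n$-masses of the contents, times $n^{-m_B/2}(p_0n)^{-m_C}$. Therefore
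\[
\EE\Big[\Psi\sum_{\substack{x_1,\dots,x_m\\ \text{distinct, clean}}}\ \prod_i\varphi(x_i)\Big]
\]
is the integral, with respect to $\nu_n^{\otimes m}$ over clean contents of all kinds, of
\begin{equation}\label{eq:insert}
\frac{q_{n'}}{q_n}\ \EE\Big[n^{-m_B/2}(p_0n)^{-m_C}\sum_{\text{insertions in }\TT_{n'}}\Psi(t)\prod_i\varphi(x_i)\Big].
\end{equation}

We have $q_{n'}/q_n\to1$, and an insertion moves all intervals by $O(n^{-\eps})$. If one term of the sum is nonzero, the cutoff $\chi$ forces $\TT_{n'}$ to have $O(\sqrt n)$ nodes with an interval of length at least $3\eps/2$. The variable inside the expectation is thus bounded, and insertions with two contents above the same node are negligible.

An insertion changes the context of a fork charged by $\psi'$ only if it is made at one of the leaves of its side trees. The number of these leaves is tight, so such insertions are negligible as well. For all the others, $\Psi(t)-\Psi(\TT_{n'})\to0$ in probability, uniformly.

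Suppose now that the coordinates of the $m$ contents converge to $\xi_1,\dots,\xi_m$. By \eqref{eq:base}, which holds along the full sequence of sizes, \eqref{eq:insert} converges to
\[
\EE\Big[\Psi_\infty\prod_{i\text{ of kind }\sB}\int\varphi(I,\xi_i)\,\bm\ell(dI)\prod_{i\text{ of kind }\sC}\frac1{p_0}\int_0^1\varphi(\{x\},\xi_i)\,dx\Big].
\]
Together with the first two steps, this shows that
\[
\EE\Big[\Psi\sum_{\substack{x_1,\dots,x_m\\ \text{distinct, clean}}}\ \prod_i\varphi(x_i)\Big]\longrightarrow\EE\big[\Psi_\infty\,\bm\nu(\varphi)^m\big].
\]
The variable $\bm\nu(\varphi)$ is bounded on $\{\Psi_\infty\ne0\}$. Bonferroni's inequalities therefore give \eqref{eq:laplace} with the product restricted to clean items. For $m=1$, the insertion formula does not require cleanliness, and it shows that $\EE[\Psi\sum_{x\text{ unclean}}\varphi(x)]\to0$. This proves \eqref{eq:laplace}, and Proposition \ref{prop:pp}.\qed

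\section{Back to permutations}\label{sec:back}

\subsection{Convergence of the counts}

\begin{proposition}\label{prop:conv}
For every $k$, the variables $\La_\pi$, $\pi\in\mathcal P_k$, are almost surely finite, and $\big(\occ(\pi,\TT_n)/N_\pi(n)\big)_{\pi\in\mathcal P_k}$ converges in distribution to $(\La_\pi)_{\pi\in\mathcal P_k}$.
\end{proposition}

\begin{proof}
We use induction on $k$, so that \eqref{eq:IH} holds. By Skorokhod's theorem, we may couple the trees so that the convergence in Proposition \ref{prop:pp} is almost sure. Each point $x$ of the limiting processes is then the limit of the points given by a sequence of forks $x_n$. Choose increasing compact sets $\KK_m$, whose interiors cover the state spaces and whose boundaries almost surely contain no limiting point. For large $n$, the forks with a point in $\KK_m$ are exactly the $x_n$ with $x\in\KK_m$.

An \emph{opening} is one of the two intervals of a point of $\sA$, the interval of a point of some $\sB_r$, or $[0,1]$. With an opening $I$ we associate a subtree $t_{n,I}$ of $\TT_n$: respectively the corresponding branch of $x_n$, the distinguished branch of $x_n$, or $\TT_n$ itself. Its interval converges to $I$.

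Almost surely, for every point $x$ and every opening $I$,
\begin{equation}\label{eq:inside}
x_n\text{ lies in }t_{n,I}\text{ for large }n\iff x\text{ is located in the interior of }I,
\end{equation}
and in the opposite case $x_n$ lies outside $t_{n,I}$ for large $n$. This is clear unless the location of $x$ is contained in $I$ and shares an endpoint with it. That almost surely does not happen for points of $\sC_r$. The other points have distinct positive levels, so it only happens when $x$ is the point of $\sB_r$ defining $I$. Both sides of \eqref{eq:inside} are then false.

We enumerate the openings measurably, and prove by induction on $|\pi|\le k$ that, for each opening, $\bm X_\pi(I)$ is finite and
\begin{equation}\label{eq:claim}
\occ(\pi,t_{n,I})/N_\pi(n)\longrightarrow\bm X_\pi(I)\quad\text{in probability}.
\end{equation}
This is clear for $\pi=1$. For $|\pi|\ge2$, let $Y_n^m$ be the part of \eqref{eq:dom}, for the tree $t_{n,I}$, coming from heavy forks whose point lies in $\KK_m$. Here the point is taken in the process given by the type of $D$, and in type B the distinguished branch is the giant one. Let $Y^m$ be the part of the sum \eqref{eq:limit} coming from $\KK_m$.

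The giant branches of a fork $x_n$ are covered by the induction hypothesis \eqref{eq:claim}. For its medium branches, the definitions of $u$, $w$ and $V$ give
\[
\frac{\prod_{i\in K}\occ(\pi_i,t_i)}{n^{(2-|G|)\alpha}(\log n)^{2\alpha r'+\sum_{i\in K}b_i}}\longrightarrow w^\alpha\prod_{i\in K}u_i^{b_i}V_i(\pi_i).
\]
By Definition \ref{def:exp} and \eqref{eq:inside}, it follows that $Y_n^m/N_\pi(n)\to Y^m$ in probability.

For fixed $\eps$, the points of the heavy forks of $\eps$-good occurrences lie in a fixed compact set. Hence, for $m$ large enough,
\[
0\le\occ(\pi,t_{n,I})-Y_n^m\le\Bad^\eps_\pi(\TT_n).
\]
By Proposition \ref{prop:local}, the increasing sequence $(Y^m)$ is Cauchy in probability. Its limit $\bm X_\pi(I)$ is thus finite, and the same inequality gives \eqref{eq:claim}. It remains to take $I=[0,1]$.
\end{proof}

\begin{lemma}\label{lem:root}
Proposition \ref{prop:conv} also holds with $\Si_n$ in place of $\TT_n$.
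\end{lemma}

\begin{proof}
Write $\Si_n=s[\perm(t_1),\dots,\perm(t_m)]$ with $s$ separable. By Lemma \ref{lem:forest} and dominated convergence, $\rho^n$ times the number of elements of size $n$ in $\langle\SSS\rangle$ is
\[
\sum_sy^{|s|}\,\PP(\bm F_{|s|}=n)\sim c\,yU'(y)\,n^{-3/2}.
\]
Fix $s$, an index $i$ and the trees $t_l$ for $l\ne i$, of total size $n_0$. The probability that $\Si_n$ has this form tends to
\[
\frac{y^{|s|}}{yU'(y)}\prod_{l\ne i}\PP(\TT=t_l).
\]
These limits sum to $1$, and distinct choices give disjoint events for large $n$. We may therefore condition on one such event. Then $t_i$ is distributed as $\TT_{n-n_0}$.

An occurrence of $\pi$ that is not contained in $t_i$ meets it along a proper block $\pi'$, or not at all. The number of these occurrences is at most $C\big(1+\sum_{\pi'}\occ(\pi',t_i)\big)$. After division by $N_\pi(n)$, this tends to $0$ in probability, by Lemma \ref{lem:dominant} and Proposition \ref{prop:tail}.
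\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to include the permuton and to establish the properties of the limits.

\smallskip\noindent\textbf{The permuton.}
Give a branch point the sign $\oplus$ if its context lies in $\HH_{12}$, and $\ominus$ otherwise. By \eqref{eq:weights}, the signs are independent with parameter $p$. For $\pi$ separable of size $k$, the recursion \eqref{eq:limit} says that $k!\,\La_\pi$ is the conditional probability that $k$ independent uniform points of $[0,1]$ span a signed binary tree encoding $\pi$.

These probabilities sum to $1$, so the densities in $\Si_n$ of all nonseparable patterns, tame or not, tend to $0$. The binary plane tree spanned by $k$ uniform points is uniformly distributed \cite{Aldous}. Hence $\EE[\dens(\pi,\Si_n)]$ converges to the probability that a uniform binary plane tree with $k$ leaves and independent signs of parameter $p$ encodes $\pi$. These are the expected densities that define $\bm\mu^{(p)}$ \cite[Definition 5.1]{BBFGMP}.

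Convergence of all expected densities implies convergence in distribution of the permutons \cite[Theorem 2.5]{BBFGMP}. Pattern densities are continuous functions of a permuton and determine it. The convergence is therefore joint with that of the counts, assertion (1) holds, and the limiting permuton is a function of $(\ee,\sA)$.

\smallskip\noindent\textbf{Positivity and unboundedness.}
Let $\pi$ occur in an element of $\langle\SSS\rangle$, so that the same is true of its blocks. Let $D$ be a principal decomposition. Then $c_D$ is not identically zero. If the skeleton is $12$ or $21$, this holds because every label contains both patterns. If it is simple, it is a pattern of some $\theta\in\SSS$. We then take $\theta$ as the label and put side trees containing the light blocks at the corresponding positions. These side trees can contain arbitrarily many occurrences, so $c_D$ is unbounded if $D$ has a light block.

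We now condition on $\ee$. We show by induction on $|\pi|$ that, for each excursion interval $I$, the variable $\bm X_\pi(I)$ is almost surely positive, and unbounded if $\pi$ is not separable. It only depends on the points located in the interior of $I$. The coordinates $V_i(\pi_i)$ are positive by the induction hypothesis.
\begin{itemize}
\item In type C, the interior of $I$ contains infinitely many points with $c_D(H)>0$, because $\int_0^1w^{-3/2}dw=\infty$. Arbitrarily large values of $w$ have positive probability.
\item In type B, fix an excursion interval $I_0$ in the interior of $I$. The intervals $I'$ that strictly contain $I_0$ and lie in the interior of $I$ have positive $\bm\ell$-measure. They satisfy $\bm X_{\pi_{i_0}}(I')\ge\bm X_{\pi_{i_0}}(I_0)>0$, and the points that they carry are independent of $\bm X_{\pi_{i_0}}(I_0)$. We conclude as in type C.
\item In type A, there are infinitely many branch points inside $I$, so one of them has $c_D(H)>0$. For a given branch point, the three factors in \eqref{eq:limit} are independent. If $\pi$ is not separable, one of them is unbounded: either the skeleton is simple, and then $D$ has a light block, or one of the two blocks is not separable.
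\end{itemize}

\smallskip\noindent\textbf{Type C.}
Here $\La_\pi$ is a function of $\sC_r$, which is independent of $(\ee,\sA)$. For $A\ge0$,
\begin{equation}\label{eq:stable}
\int_0^\infty\big(1-e^{-Aw^\alpha}\big)\,w^{-3/2}dw=2\,\Gamma\Big(1-\frac1{2\alpha}\Big)A^{1/(2\alpha)}.
\end{equation}
Since $a(\pi)=2\alpha$, Campbell's formula gives $\EE[e^{-x\La_\pi}]=\exp(-C_\pi x^{1/a(\pi)})$ for $x>0$, with some $C_\pi\in[0,\infty]$. As $0<\La_\pi<\infty$ almost surely, $C_\pi$ is positive and finite. This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:simple}}

A simple permutation $\theta$ of size $k$ has type C, with $\alpha=1$ and $r=k$, and $c_D$ is the indicator function of $\HH_\theta$. It is tame exactly when $\Occ_\theta(\kappa)<\infty$. In that case $\La_\theta$ is the sum of the coordinates $w$ of the points of $\sC_k$ with context in $\HH_\theta$. Distinct simple patterns use disjoint parts of the Poisson processes, so their limits are independent, and independent of $(\ee,\sA)$.

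The total mass of $du$ is the probability that a sum of $k-1$ independent uniform variables on $[0,1]$ lies between $1$ and $2$, namely $(2^{k-1}-k)/(k-1)!$. By \eqref{eq:weights},
\[
\frac{c^k}{p_0}\,\omega(\HH_\theta)=\frac{(c\,yU'(y))^k}{\rho}\Occ_\theta(\kappa)=\frac{\gamma^k}\rho\Occ_\theta(\kappa).
\]
The coordinates $w$ thus form a Poisson process with intensity $B_\theta\,w^{-3/2}dw$. By \eqref{eq:stable},
\[
\EE[e^{-x\La_\theta}]=\exp\big(-2\sqrt\pi\,B_\theta\sqrt x\big),
\]
which is the Laplace transform of $2\pi B_\theta^2/\bm N_\theta^2$.

Suppose finally that $\Occ_\theta(\kappa)=\infty$. Proposition \ref{prop:pp} still applies with $k=|\theta|$, since \eqref{eq:IH} only concerns tame patterns. Each point of $\sC_{n,k}$ with context in $\HH_\theta$ accounts for $w\,n^2(\log n)^{2k-2}$ occurrences of $\theta$, and different points account for different occurrences. Now $\omega(\HH_\theta)=\infty$, so $\sC_k$ has infinitely many such points with $w>1$. The normalized count in $\TT_n$ therefore tends to infinity in probability. By the coupling in the proof of Lemma \ref{lem:root}, so does the count in $\Si_n$.\qed

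\end{document}
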